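\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\vk}{{\mathbf k}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Kt}{{\tilde K}}

\begin{document}

\title{Chirality of tensor perturbations from the real part of the Immirzi parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bethke and Magueijo found that inside the de Sitter horizon the vacuum fluctuations of the Ashtekar connection are chiral only if the Immirzi parameter $\gamma$ has an imaginary part. We compute this asymmetry exactly, at all wavelengths and on any flat Friedmann background, and then derive the chirality of the metric, which is what the CMB measures. Their effect is a commutator term and leaves the metric untouched. The real part of $\gamma$ produces a second asymmetry in the connection, independent of ordering and almost complete for small real $\gamma$. It also makes the metric chiral, once the curvature in the Hamiltonian is replaced by holonomies around loops of size $\lambda$. We obtain the parity-odd Hamiltonian at order $\lambda^2$ and show that slow-roll inflation with a coupling $f(\varphi)R$ leaves a circular polarisation $\Pi=(\pi/10)\,{\rm Re}(\gamma)\lambda^2H\dot f$. For constant $f$ this order cancels on every background, and for imaginary $\gamma$ all orders cancel. For Starobinsky inflation $\Pi\approx-10^{-9}\gamma^2$, far below the sensitivity of CMB experiments.
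\end{abstract}

\maketitle

\section{Introduction}

The Ashtekar--Barbero connection is a sum of two terms of opposite parity, whose relative weight is the Immirzi parameter $\gamma=\gamma_R+i\gamma_I$~\cite{thbook}. Although $\gamma$ drops out of Einstein's equations, the quantum theory might remember it by treating right- and left-handed gravitons differently. This would generate TB and EB correlations in the CMB~\cite{lwk,cms}. A chirality was found for imaginary $\gamma$ in~\cite{prl,paper}, and Bethke and Magueijo~\cite{BM} extended it to the whole complex plane. For the power spectrum of the connection, ordered as $\alpha A^\dagger A+\beta AA^\dagger$ with $\alpha+\beta=1$, they obtained
\be\label{BMres}
\frac{P_R-P_L}{P_R+P_L}=\frac{2(\beta-\alpha)\gamma_I}{1+|\gamma|^2}\; .
\ee
They concluded that a real $\gamma$ gives no chirality, and proposed (\ref{BMres}) as a CMB signal. However, (\ref{BMres}) describes the connection inside the horizon, whereas the CMB responds to metric modes which have left it. The passage through the horizon was left open in~\cite{paper}.

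The closest later result is that of Bianchi and Rincon-Ramirez~\cite{BR}. Guided by a duality of spinfoam amplitudes, they postulate a $\gamma$-dependent ratio between the Gauss--Bonnet and Chern--Simons couplings of the inflaton, and relate the resulting polarisation to the tensor tilt. The overall coupling function remains free. A $\gamma$-dependent parity violation also occurs in area metric gravity~\cite{dittrich}. For parity-odd operators with arbitrary coefficients the primordial polarisation is well understood~\cite{satoh,crem,scg}. On the canonical side, Bojowald and Das~\cite{BD} pointed out that holonomies obscure the parity of loop quantum gravity and might violate it. But the usual holonomy-corrected tensor equation~\cite{BH} omits the higher spatial derivatives that holonomies contain, and is the same for both helicities. Tensor modes have also been evolved numerically on a lattice~\cite{HLL}. We know of no previous derivation of a helicity asymmetry from the holonomies.

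In this paper we first replace (\ref{BMres}) by an exact formula, and show that the effect it describes never reaches the metric. We then calculate the chirality which does. With the curvature in the Hamiltonian regularised by loops of size $\lambda$, and the inflaton coupled to gravity through $f(\varphi)R$, the frozen metric modes have circular polarisation
\be\label{main}
\Pi=\frac{\pi}{10}\,\gamma_R\,\lambda^2H\dot f
\ee
to leading order in $\lambda$ and in slow roll. No parity-violating coupling is put in by hand, and $\lambda$ is the same length that corrects the Friedmann equation in loop quantum cosmology. The roles of $\gamma_R$ and $\gamma_I$ are the reverse of those in (\ref{BMres}).

We proceed as follows. Section~\ref{notation} sets up the variables and Section~\ref{reality} quantises them. In Section~\ref{conn} we find the exact asymmetry of the connection. The parity-odd part of the regularised Hamiltonian is derived in Section~\ref{ham}, and its effect on the metric in Section~\ref{metric}. Section~\ref{special} treats purely imaginary and purely real $\gamma$. The last section collects the results and the assumptions behind them.

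\section{Notation and classical solution}\label{notation}

We set $\hbar=1$ and $l_P^2=8\pi G$, and consider the action
\be
\frac{1}{2l_P^2}\int d^4x\sqrt{-g}\,f(\varphi)\,{}^{(4)}\!R+S_\varphi\; ,
\ee
where $f>0$ and $S_\varphi$ contains the kinetic term and potential of a scalar field. General relativity is the case $f=1$. Let $q_{ab}$ be the spatial metric, $\nabla$ its covariant derivative, $R_{ab}$ and $G_{ab}$ its Ricci and Einstein tensors, and $K_{ab}$ the extrinsic curvature. Dots denote proper time derivatives. The connection variables for this theory were found by Zhang and Ma~\cite{ZM}:
\be\label{Adef}
A^i_a=\Gamma^i_a+\gamma\Kt^i_a\; ,\qquad \Kt_{ab}=fK_{ab}+\tfrac12\dot f q_{ab}\; .
\ee
Here $A^i_a$ is conjugate to the densitised triad, with bracket $\gamma l_P^2$. We take the triad to be positively oriented, with $de^i+\epsilon^{ijk}\Gamma^j\wedge e^k=0$, and $F^i=dA^i+\frac12\epsilon^{ijk}A^j\wedge A^k$.

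In an orthonormal frame write $F^i_{jk}=\epsilon_{jkl}B_{il}$ and $\kappa_{ij}=\gamma\Kt_{ij}$. The Gauss constraint makes $\kappa$ symmetric. Inserting (\ref{Adef}) into $F$ gives
\bea
B&=&G+S+\cof\kappa\; ,\qquad S_{ij}=\epsilon_{jkl}\nabla_k\kappa_{li}\; ,\label{B}\\
\cof\kappa&=&\kappa^2-\kappa\,\tr\kappa+\tfrac12\left[(\tr\kappa)^2-\tr\kappa^2\right]{\bf 1}\; .\label{cof}
\eea
Note that $S$ is traceless, and is the only part of $B$ which is odd in $\gamma$.

Tensor perturbations are described by
\be
ds^2=a^2\left[-d\eta^2+(e^h)_{ab}\,dx^adx^b\right] ,
\ee
with $h_{ab}$ transverse and traceless, $\varphi$ homogeneous, and $a(\eta)$ arbitrary. Primes denote $d/d\eta$, $H=\dot a/a$ and $z=a\sqrt f$. We expand
\be
h_{ij}=\int\frac{d^3k}{(2\pi)^{3/2}}\sum_{r=\pm1}\epsilon^r_{ij}(\vk)\,h_r(\vk)\,e^{i\vk\cdot\vx}\; ,
\ee
with unit polarisation tensors obeying $\epsilon^r(-\vk)=\epsilon^r(\vk)^*$. The operator $(\curl h)_{ij}=\epsilon_{ikl}\partial_kh_{lj}$ acts as multiplication by $rk$, and $r=1$ is called right-handed, as in~\cite{BM}. To first order
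\be\label{lin}
\Kt_{ij}=f\left(\frac{\dot z}{z}\,\delta_{ij}+\frac{\dot h_{ij}}{2}\right) ,\qquad R_{ij}=-\frac{\partial^2h_{ij}}{2a^2}\; ,
\ee
and $\delta\Gamma=\frac12\curl h$. In terms of $v=zh/2$ the perturbed connection $\cA=z\,\delta A$ is therefore
\be\label{Amode}
\cA_r=rk\,v_r+\gamma f\,v_r'\; .
\ee

Each real mode $\psi=h_r/2l_P$ has Lagrangian $\frac12z^2(\psi'^2-k^2\psi^2)$. We write $u(\eta)$ for the positive frequency solution,
\be\label{ueq}
u''+2\frac{z'}{z}u'+k^2u=0\; ,\qquad {\rm Im}(u^*u')=-\frac{1}{2z^2}\; .
\ee
When $z=-1/H_E\eta$ with constant $H_E$, the Bunch--Davies choice is
\be\label{BD}
u=\frac{H_E}{\sqrt{2k^3}}\,(1-ix)\,e^{ix}\; ,\qquad x=-k\eta\; .
\ee
In general $H_E=z'/z^2$ is the Hubble rate in the Einstein frame.

\section{Reality conditions and commutation relations}\label{reality}

In this Section and the next there are no holonomy corrections and we put $f=1$, as in~\cite{BM}. By (\ref{Amode}), a general $f$ is restored by $\gamma\to\gamma f$ and $a\to z$.

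Define $w=(\cA-\curl v)/\gamma$ for any complex $\gamma\neq0$. The canonical commutator becomes
\be\label{ccr}
[v_r(\vk),w^\dagger_{r'}(\vk')]=il_P^2\,\delta_{rr'}\delta(\vk-\vk')\; ,
\ee
and Hamilton's equations give $w=v'$. The reality conditions of~\cite{BM} require the field $v$ to be Hermitian, together with $i\gamma^*\cA-i\gamma\cA^\dagger=2\gamma_I\curl v$. Since
\be
i\gamma^*\cA-i\gamma\cA^\dagger=2\gamma_I\curl v+i|\gamma|^2(w-w^\dagger)\; ,
\ee
the second condition just says that $w$ is Hermitian. In Fourier space $v_r^\dagger(\vk)=v_r(-\vk)$, and likewise for $w$. It follows that
\be\label{AA}
[\cA^\dagger_r(\vk),\cA_{r'}(\vk')]=-2rk\gamma_Il_P^2\,\delta_{rr'}\delta(\vk-\vk')\; .
\ee

We can already see that the metric is not chiral in this theory. Its commutators and reality conditions do not contain $\gamma$. Neither does its Heisenberg equation, because different orderings of a quadratic Hamiltonian differ by a c-number. Finally, the vacuum of~\cite{BM} is annihilated inside the horizon by
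\be
\cA_r-k(r+i\gamma)v_r=\gamma\,(w_r-ikv_r)\; ,
\ee
so it is the Bunch--Davies vacuum for every $\gamma$. Both helicities of $\psi$ then have spectrum $|u|^2$. Photons propagate on the metric, and the primordial TB and EB spectra are linear in the difference between its right and left spectra~\cite{lwk,cms}. They therefore vanish for all $\gamma$ and all orderings.

\section{Vacuum fluctuations of the connection}\label{conn}

Take any homogeneous and isotropic state. Omitting the factor $\delta(\vk-\vk')$, define
\be
P_r=\langle\alpha\cA_r^\dagger\cA_r+\beta\cA_r\cA_r^\dagger\rangle\; ,\qquad s=\alpha-\beta\; ,
\ee
and $Q_r=\langle v_r^\dagger v_r\rangle$, $W_r=\langle w_r^\dagger w_r\rangle$. The cross spectrum $C_r=\frac12\langle v_r^\dagger w_r+w_rv_r^\dagger\rangle$ satisfies $C_r(\vk)^*=C_r(-\vk)$ by the reality conditions. Isotropy then makes it real, so that $C_r=Q_r'/2$. Splitting $P_r$ into an anticommutator and the commutator (\ref{AA}), we find
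\be\label{Pr}
P_r=k^2Q_r+|\gamma|^2W_r+rk\left(\gamma_RQ_r'-s\gamma_Il_P^2\right) .
\ee
If $Q$ and $W$ do not depend on $r$, as in the vacuum, the asymmetry is
\be\label{chi}
\chi\equiv\frac{P_R-P_L}{P_R+P_L}=\frac{k\left(\gamma_RQ'-s\gamma_Il_P^2\right)}{k^2Q+|\gamma|^2W}\; .
\ee
This is exact in the linear theory, for any wavelength and expansion history. The $\gamma_I$ term in the numerator is the same in every state, so inflation does not amplify it. The $\gamma_R$ term does not depend on the ordering. It is absent from (\ref{BMres}) because $Q$ is constant deep inside the horizon.

In de Sitter space (\ref{BD}) gives
\bea
Q&=&\frac{l_P^2}{2k}\left(1+\frac1{x^2}\right) ,\qquad Q'=\frac{l_P^2}{x^3}\; ,\nn
W&=&\frac{kl_P^2}{2}\left(1-\frac1{x^2}+\frac1{x^4}\right) ,
\eea
and hence
\be\label{chidS}
\chi=\frac{2x\,(\gamma_R-s\gamma_Ix^3)}{x^2(1+x^2)+|\gamma|^2(1-x^2+x^4)}\; .
\ee
For $x\to\infty$ we recover (\ref{BMres}). Outside the horizon that contribution decays as $x^4$, while the new one decays only as $x$. For real positive $\gamma$, at the moment when $x=\gamma$,
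\be
\chi=\frac{2}{2+\gamma^4}\; ,
\ee
which exceeds $0.99$ for $\gamma\leq1/3$. The reason is visible in (\ref{Amode}). A frozen mode has $v'\simeq aHv$, so the two terms in the left-handed connection nearly cancel when $k=\gamma aH$.

We can also say which $\gamma$ is the most chiral. Applying the Cauchy--Schwarz inequality to the numerator of (\ref{chi}), and $k^2Q+|\gamma|^2W\geq2k|\gamma|\sqrt{QW}$ to the denominator,
\be
\max_\gamma\chi^2=\frac{Q'^2+s^2l_P^4}{4QW}\; .
\ee
The maximum is attained when $|\gamma|=k\sqrt{Q/W}$ and $\gamma$ is a real multiple of $Q'-isl_P^2$. In the vacuum the Wronskian (\ref{ueq}) gives $4QW=Q'^2+l_P^4$. Thus for $s=1$ there is always a pair of values with $|\chi|=1$, which in de Sitter space are
\be
\gamma=\pm\frac{x\,(1-ix^3)}{1-x^2+x^4}\; .
\ee
They start at the self-dual and anti-self-dual points and approach the real axis as the mode leaves the horizon.

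The curvature is chiral for real $\gamma$ as well. From (\ref{B}) and (\ref{lin}),
\be
2a^2\delta B_r=k^2h_r+\gamma\,(rk-\gamma aH)\,h_r'\; .
\ee
On the mode (\ref{BD}) this is proportional to $(r\gamma+i)(r\gamma-i-x)$, so its asymmetry for real $\gamma$ is $-2\gamma x/(1+\gamma^2+x^2)$. A Hamiltonian which depends on this curvature in a way that does not reduce to general relativity can therefore distinguish the helicities. Loop quantisation supplies such a Hamiltonian.

\section{The Hamiltonian}\label{ham}

We now allow a general $f$. By (\ref{B}) the Euclidean part of the Hamiltonian density is
\be
\cE=2\,\tr B=-R+(\tr\kappa)^2-\tr\kappa^2\; .
\ee
Using this to eliminate the kinetic term, the Hamiltonian of~\cite{ZM} takes the form
\be\label{H}
\cH=-\frac{1}{2l_P^2}\int d^3x\,N\sqrt q\left[\frac{\cE+R}{\gamma^2f}+fR\right]+\cH_\varphi\; ,
\ee
where $\cH_\varphi$ depends on $\Kt_{ab}$ only through its trace $\Kt$. For $f=1$ this is the form used in~\cite{warsaw}. When regularised, it gives the standard dynamics of loop quantum cosmology~\cite{APS}.

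To define the regularisation, fix a plane region $\cal D$ of area $\Delta$ with the origin on its boundary. At each point of space choose orthonormal vectors $m_1,m_2$, with normal $n_i=\epsilon_{ijk}m_1^jm_2^k$. Place $\cal D$ in their plane and send it into space with the exponential map of $q_{ab}$. Let $U$ be the holonomy of $A^i\tau_i$ around its boundary, starting from the origin, with $\tau_i=-i\sigma_i/2$. We replace $\cE$ by
\be\label{Ereg}
\cE_\Delta=-\frac{12}{\Delta}\,\big\langle n_i\,\tr(\tau_iU)\big\rangle\; ,
\ee
where the brackets now denote the average over all choices of $m_1,m_2$. The shape of the loop will enter through
\be
\lambda^2=\frac{3}{2\Delta}\int_{\cal D}|y|^2\,d^2y\; ,
\ee
which equals $\Delta$ for a square based at a corner.

Two comments complete the model. First, for complex $\gamma$ the result is not real, and we take its real part, so that the dynamics preserves the reality conditions. Second, $\cE_\Delta$ is invariant under gauge transformations and spatial diffeomorphisms, but we do not assume that it closes the full constraint algebra. We regard it as part of a physical Hamiltonian with $N=1$, as is appropriate when time is measured by a dust of negligible density~\cite{HP,HLL}. Rotational symmetry decouples the tensor modes from all the others at quadratic order.

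Parity acts simply on (\ref{Ereg}). Reflect the fields, and then send $e^i\to-e^i$ to restore the orientation of the triad. The second step preserves $q_{ab}$, $\Kt_{ab}$, $\Gamma^i$ and $n_i$, and reverses $\Kt^i_a$. The mirror image of the theory is therefore the theory with $\gamma\to-\gamma$, and the parity-odd Hamiltonian is the part odd in $\gamma$.

We expand (\ref{Ereg}) for small loops, as is done in lattice gauge theory~\cite{LW}. Use normal coordinates $y^k$ and the radial gauge $y^kA_k=0$. On the plane of the loop $A$ has only an angular component, so $A\wedge A=0$ there and $\oint A=\int_{\cal D}F$. The next term in the path-ordered exponential starts at order $\lambda^4$ with a multiple of the identity, which drops out of $\tr(\tau_iU)$. Taylor expanding $F$, we get
\bea
-\frac2\Delta\tr(\tau_iU)&=&n_j\Big[B_{ij}+\overline{y^k}\,D_kB_{ij}\nn
&&\quad+\tfrac12\overline{y^ky^l}\,D_kD_lB_{ij}\Big]+\dots
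\eea
A bar denotes the mean over $\cal D$. The derivative $D$ acts with $A$ on the first index of $B$ and with the Levi-Civita connection on all the others. The dots stand for $O(\lambda^3)$, and for terms of order $\lambda^2$ bilinear in $R_{ij}$ and $B_{ij}$, which come from the normal coordinates.

Rotations about $n$ remove all odd orders and replace $\overline{y^ky^l}$ by $\frac13\lambda^2(\delta_{kl}-n_kn_l)$. The average over $n$ is
\be
\langle n_in_j(\delta_{kl}-n_kn_l)\rangle=\tfrac1{15}\left(4\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}\right) .
\ee
The second contraction vanishes by the Bianchi identity $D_jB_{ij}=0$. The same identity turns the third into a commutator,
\be
[D_j,D_i]B_{ij}=(\tr B)^2-\tr B^2+R_{ij}B_{ij}\; .
\ee
Therefore
\bea
\cE_\Delta&=&\cE+\frac{\lambda^2}{15}\Big[4\,\delta_{ij}(D^2B)_{ij}-(\tr B)^2+\tr B^2\nn
&&\qquad+c_1R_{ij}B_{ij}+c_2R\,\tr B\Big]+O(\lambda^4)\; .\label{Eexp}
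\eea
The pure numbers $c_1,c_2$ depend on how the loop is drawn in a curved space. Using geodesic polygons, or dividing by the true area, changes them and nothing else at this order. We leave them arbitrary, and will find that they drop out.

Since $N/f$ is homogeneous we can integrate the first term by parts, moving $D^2$ onto $\delta_{ij}$. From $D_k\delta_{ij}=\epsilon_{ilj}\kappa_{kl}$ we have
\be\label{D2}
(D^2\delta)_{ij}=\epsilon_{ilj}\nabla_k\kappa_{kl}+(\kappa^2)_{ij}-\delta_{ij}\tr\kappa^2\; .
\ee
As a check, take the background $\kappa=b{\bf 1}$, $B=b^2{\bf 1}$. The bracket in (\ref{Eexp}) is $(-24-9+3)b^4$, so $\cE_\Delta=6b^2-2\lambda^2b^4$. This agrees with the expansion of $6\sin^2(\lambda b)/\lambda^2$~\cite{APS}. Whatever the shape of the loop, $\lambda$ is thus fixed by the leading correction to the Friedmann equation.

Now extract the part of (\ref{Eexp}) which is odd in $\kappa$. The trace of $B$ is even. The first term of (\ref{D2}) is antisymmetric, so it only sees $S$, and their product is even. What remains of the bracket is
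\be
S_{ij}\left[4\kappa^2+2(G+\cof\kappa)+c_1{\rm Ric}\right]_{ij}\; .
\ee
Using (\ref{cof}), $\tr S=0$ and $c=c_1+2$, and inserting the result into (\ref{H}), we arrive at
\bea
\cH_{\rm odd}&=&-\frac{\gamma_R\lambda^2}{30\,l_P^2}\int d^3x\,\frac{\sqrt q}{f}\;\epsilon_{jkl}\nabla_k\Kt_{li}\nn
&&\times\Big[6\Kt_{im}\Kt_{mj}-2\Kt\Kt_{ij}+\frac{c}{|\gamma|^2}R_{ij}\Big]\; .\label{Hodd}
\eea
No expansion in $h$ has been made so far. The cubic terms arise because the background connection mixes with the gradient in $D$. A similar mixing makes tensor modes chiral in models of inflation with an isotropic $SU(2)$ field~\cite{gauge}.

\section{Vacuum fluctuations of the metric}\label{metric}

To first order in $\lambda^2$, the change in the Lagrangian is minus the change in the Hamiltonian, evaluated on the uncorrected momenta. Parity-even corrections affect both helicities equally and enter the asymmetry only at order $\lambda^4$, so we drop them. Both factors in (\ref{Hodd}) vanish on the background, and we need them only to first order. By (\ref{lin}) they are
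\be
\frac{rk}{a}\,\frac{f\dot h_r}{2}\qquad{\rm and}\qquad 3f^2\frac{\dot z}{z}\dot h_r+\frac{c\,k^2}{2|\gamma|^2a^2}\,h_r\; .
\ee
In conformal time the Lagrangian of a mode becomes
\bea
L_r&=&\frac{z^2}{2}\left(\psi'^2-k^2\psi^2\right)+\frac{rk}{2}\,\theta\,\frac{z'}{z}\,\psi'^2\nn
&&+\frac{c\,\gamma_R\lambda^2}{30|\gamma|^2}\,rk^3\,\psi\psi'\; ,\label{L}
\eea
with
\be\label{theta}
\theta=\tfrac25\,\gamma_R\lambda^2f^2\; .
\ee
All factors of $a$ and $f$ have cancelled in the last term of (\ref{L}). It is a total derivative, which changes only the phase of the wave function, and with it goes the unknown constant $c$. The second term multiplies the kinetic energy by $1+r\xi$, where
\be
\xi=k\,\theta z'/z^3\; .
\ee

Let $\Pi=(Q_R-Q_L)/(Q_R+Q_L)$ be the circular polarisation of the metric. We assume that each mode starts in its adiabatic vacuum, well inside the horizon but at a wavelength long enough for (\ref{Eexp}) to hold. As usual this is implemented by tilting the early part of the time contour~\cite{malda}. The interaction Hamiltonian is $\cH_I=-\frac r2z^2\xi\psi'^2$, and
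\be
\delta\langle\psi^2(\eta)\rangle=i\int^\eta d\tilde\eta\,\langle[\cH_I(\tilde\eta),\psi^2(\eta)]\rangle\; .
\ee
With $\langle[\psi'^2(\tilde\eta),\psi^2(\eta)]\rangle=4i\,{\rm Im}[u'^2(\tilde\eta)u^{*2}(\eta)]$ this gives
\be\label{Pi1}
\Pi=\frac{2}{|u|^2}\,{\rm Im}\left[u^{*2}\int^\eta d\tilde\eta\;z^2\xi\,u'^2\right] ,
\ee
where functions outside the integral are evaluated at $\eta$. The mode equation (\ref{ueq}) implies
\be
\left(u'^2+k^2u^2\right)'=-4\,\frac{z'}{z}\,u'^2\; .
\ee
We can therefore integrate by parts. The lower limit does not contribute, and the upper limit is simplified by the Wronskian, which gives ${\rm Im}[(u^*u')^2]=-(|u|^2)'/2z^2$. The result is
\bea
\Pi&=&\frac{k}{2|u|^2}\,{\rm Im}\left[u^{*2}\int^\eta d\tilde\eta\;\theta'\left(u'^2+k^2u^2\right)\right]\nn
&&+\frac{k\theta}{4z^2}\left(\ln|u|^2\right)'\; .\label{Pi2}
\eea
This is the polarisation at order $\lambda^2$ for any expansion history and any wavelength within the range of the expansion. The second term disappears when the mode freezes (in de Sitter space it falls as $x^3$). A lasting chirality is produced only while $f$ is changing.

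For constant $f$ this cancellation does not depend on our choice of regularisation. Suppose only that the correction at order $\lambda^2$ is a scalar with constant coefficients, polynomial in $\kappa$, $\nabla$ and $R_{ij}$, and of dimension four. A parity-odd term contains one $\epsilon_{ijk}$, and so an odd number of $\nabla$'s. Up to divergences it has the form $\kappa\kappa\nabla\kappa$ or ${\rm Ric}\,\nabla\kappa$. At quadratic order, $\epsilon_{ijk}$ must absorb the derivative and one index from each of the two symmetric perturbations. This leaves only $H\dot h_{ij}(\curl\dot h)_{ij}$ and $\partial^2h_{ij}(\curl\dot h)_{ij}$. These are the two odd terms in (\ref{L}), with some constant $\theta$ and $c$, so the frozen modes are again unpolarised.

Now consider slow-roll inflation. To leading order we may use (\ref{BD}), and treat $H_E$ and $d\theta/d\ln z$ as constants, evaluated at horizon crossing. Then
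\be
u'^2+k^2u^2=\frac{H_E^2}{2k}\,(1-2ix)\,e^{2ix}\; .
\ee
The real part of the integral in (\ref{Pi2}) grows only logarithmically as $x\to0$, and it multiplies ${\rm Im}\,u^{*2}=O(x^3)$. Hence
\bea
\Pi&=&\frac{H_E^2}{4}\frac{d\theta}{d\ln z}\int_0^\infty dx\left(\frac{\sin2x}{x}-2\cos2x\right)\nn
&=&\frac{\pi}{8}\,H_E^2\,\frac{d\theta}{d\ln z}\; ,\label{Pi3}
\eea
since the tilted contour sets the integral of the cosine to zero. This step can be checked against~\cite{crem}, where a term $\frac12rk^3z\psi^2/M$ in the Lagrangian is shown to give $\Pi=\pi H_E/2M$. Our integration by parts corresponds to $1/M=\frac14H_E\,d\theta/d\ln z$. Inserting (\ref{theta}) and $H_E^2f=(\dot z/z)^2\simeq H^2$ into (\ref{Pi3}), we obtain the result announced in (\ref{main}):
\be\label{final}
\Pi=\frac{\pi}{10}\,\gamma_R\lambda^2H_E^2\,f\frac{df}{d\ln z}\simeq\frac{\pi}{10}\,\gamma_R\lambda^2H\dot f\; .
\ee

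In Brans--Dicke loop cosmology the trace $\Kt$ in $\cH_\varphi$ is also regularised~\cite{ZAM}. This does not alter (\ref{final}). By the counting above, the only parity-odd correction to $\tr\kappa$ at order $\lambda^2$ is a multiple of $\kappa_{ij}S_{ij}$. It enters multiplied by $\partial\cH_\varphi/\partial\Kt\propto\dot f/f$. It therefore changes $\theta$ by a relative amount of order $\dot f/Hf$, which affects (\ref{Pi3}) at the next order in slow roll.

For power laws we can dispense with slow roll. Let $z\propto(-\eta)^{1/2-\mu}$ and $f^2\propto(-\eta)^{-\nu}$, with $\mu\geq3/2$ and $\nu<1$. Then $\xi=\xi_1x^{2\mu-2-\nu}$, where $\xi_1$ is the value at $x=1$, and $u=\sqrt{-\pi\eta}\,H^{(1)}_\mu(x)/2z$. At late times $u^{*2}/|u|^2\to-1$, so (\ref{Pi1}) becomes
\be
\Pi=-\frac\pi2\,{\rm Im}\int_0^\infty dx\;x\,\xi\,\big[H^{(1)}_{\mu-1}(x)\big]^2\; .
\ee
Rotating to $x=iy$ and using $H^{(1)}_{\mu-1}(iy)=\frac2\pi i^{-\mu}K_{\mu-1}(y)$, we find
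\bea
\Pi&=&\frac{2\xi_1}{\pi}\sin\frac{\pi\nu}{2}\int_0^\infty dy\;y^{2\mu-1-\nu}K_{\mu-1}^2(y)\nn
&=&\frac{\xi_1\sin\frac{\pi\nu}{2}}{2\sqrt\pi}\,
\frac{\Gamma(1-\frac\nu2)\Gamma(\mu-\frac\nu2)\Gamma(2\mu-1-\frac\nu2)}{\Gamma(\mu+\frac12-\frac\nu2)}\; ,\qquad\label{power}
\eea
where the last integral is 6.576.4 of~\cite{GR}. For $\nu=0$ this vanishes for every $\mu$, as it should. For $\mu=3/2$ and small $\nu$ it reduces to $\pi\nu\xi_1/8$, in agreement with (\ref{Pi3}).

\section{Purely imaginary and purely real $\gamma$}\label{special}

For imaginary $\gamma$ the polarisation (\ref{Pi2}) vanishes, and this is not an accident of the leading order. The function $\cE_\Delta(\gamma)$ is entire in $\gamma$ and real on the real axis, so its complex conjugate is $\cE_\Delta(\gamma^*)$. If $\gamma^*=-\gamma$, the Hamiltonian contains
\be
{\rm Re}\,\frac{\cE_\Delta(\gamma)}{\gamma^2}=\frac{\cE_\Delta(\gamma)+\cE_\Delta(-\gamma)}{2\gamma^2}\; ,
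\ee
which is even in $\gamma$. By the reflection argument of Section~\ref{ham}, the theory is then exactly parity invariant, for any $f$ and loops of any size. A parity-symmetric initial state never develops a chiral metric spectrum. This includes $\gamma=\pm i$, where (\ref{BMres}) is largest.

For real $\gamma$ there is no need to take a real part, and the size of the loop is customarily tied to the area gap. For square loops this gives $\lambda^2=4\sqrt3\pi\gamma G=\frac{\sqrt3}{2}\gamma l_P^2$, with $\gamma>0$. As an example take Starobinsky inflation~\cite{staro}, written as a scalar-tensor theory with $f=1+{}^{(4)}\!R/3m^2$. At $N_e\gg1$ e-folds before the end of inflation,
\be
f\simeq\frac43N_e\; ,\quad \frac{df}{d\ln z}\simeq-\frac43\; ,\quad l_P^2H_E^2\simeq\frac{6\pi^2A_s}{N_e^2}\; ,
\ee
where $A_s$ is the amplitude of the scalar spectrum. Equation (\ref{final}) then gives
\be
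\Pi\simeq-\frac{8\sqrt3\,\pi^3}{15}\,\frac{\gamma^2A_s}{N_e}\approx-1.1\times10^{-9}\,\gamma^2
\ee
for $N_e=55$ and $A_s=2.1\times10^{-9}$~\cite{planck}. Reversing the orientation of the triad reverses the sign. The expansion parameter is $\lambda^2b^2\simeq\gamma^2\lambda^2f^3H_E^2\sim10^{-5}\gamma^3$, so the calculation is well controlled for $\gamma$ of order one or less. The signal is far too small to detect, since CMB spectra can only reveal a polarisation of order unity~\cite{GK}.

\section{Conclusion}

We have extended the asymmetry found in~\cite{BM} to all wavelengths and backgrounds. The exact expression (\ref{chi}) contains a second term, proportional to the real part of $\gamma$ and free of ordering ambiguities, so the connection is chiral in the real theory too. Without holonomy corrections neither term affects the metric, and (\ref{BMres}) is not a CMB signal.

With holonomy corrections the metric does become chiral. The parity-odd Hamiltonian is (\ref{Hodd}), and the polarisation it produces is (\ref{Pi2}), with the closed forms (\ref{final}) and (\ref{power}). A lasting effect at order $\lambda^2$ requires both a real part in $\gamma$ and a varying effective Planck mass. In contrast with~\cite{BR}, its size is fixed by the inflationary model and the length $\lambda$, without any further coupling function.

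These statements concern an effective Hamiltonian with a preferred time, and we have not derived that Hamiltonian from spin network dynamics. The coefficient $\pi/10$ belongs to the form (\ref{H}), with the connection and loops defined in the Jordan frame. Thiemann's treatment of the Lorentzian term~\cite{thbook} may give a different coefficient. Quantising in the Einstein frame amounts to $f=1$, where the order $\lambda^2$ cancels for either treatment. We have not computed the order $\lambda^4$ in that case. It would also be worth following modes through the bounce, where $\lambda b$ is of order one and the chirality need not be small.

\end{document}
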